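\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short proof of the existence of $H$-spheres]
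{A short proof of the existence of $H$-spheres\\ with arbitrary codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Gao and Zhu for spheres of prescribed mean curvature. Let $N$ be a closed Riemannian manifold with $\pi_k(N)\neq0$ for some $k\geq3$, and let $H$ be induced by a $2$-form. For almost every $\lambda>0$ there is a branched immersed $2$-sphere in $N$ with mean curvature vector $\lambda H$ and Morse index at most $k-2$. The proof needs no assumption on $\pi_1(N)$, no neck analysis and no regularity theory for the perturbed problem. The theorem was also stated for $k=2$. We show by an example on $\Sp^2\times\Sp^2$ that the index bound is false in that case, and we prove a corrected version: the index is $0$ below a threshold value of $\lambda$ and at most $1$ above it.
\end{abstract}

\maketitle
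\tableofcontents

\section{Introduction}

\subsection{The Problem and Main Results}

Yau \cite[Problem 59]{Yau} asked which functions on $\R^3$ occur as the mean curvature of a closed surface of given genus. Gao--Zhu \cite{GZ24} raised the same question in a closed Riemannian manifold $N$ of any dimension. The datum is then a $TN$-valued $2$-form $H$. They treated genus zero, for $H$ induced by a $2$-form $\omega$ through
\begin{equation}\label{eq:H}
\inner{X,H(Y,Z)}=d\omega(X,Y,Z).
\end{equation}
Their main result \cite[Theorem 1.1.1]{GZ24} assumes that $\pi_1(N)$ is finite and takes the least $k\geq2$ with $\pi_k(N)\neq0$. It asserts that, for almost every $\lambda>0$, some non-constant sphere has mean curvature vector $\lambda H$ and Morse index at most $k-2$.

Our purpose is to give a short proof. The following theorem contains every case $k\geq3$ of that statement.

\begin{theorem}\label{thm:main}
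Let $N$ be a closed Riemannian manifold with $\pi_k(N)\neq0$ for some $k\geq3$. Let $\omega$ be a $C^2$ $2$-form on $N$, and define $H$ by \eqref{eq:H}. Then, for almost every $\lambda>0$, $N$ contains a non-constant branched immersed $2$-sphere with mean curvature vector $\lambda H$ and Morse index at most $k-2$.
\end{theorem}

For $k=2$ we prove less than is stated in \cite{GZ24}, because that statement is false. Let $\lambda_*\in(0,\infty]$ be the supremum of those $\lambda$ for which
\[
E^{\lambda\omega}(u)=\frac12\int_{\Sp^2}|\nabla u|^2+\lambda\int_{\Sp^2}u^*\omega
\]
is non-negative on all smooth null-homotopic maps $u:\Sp^2\to N$.

\begin{theorem}\label{thm:two}
Let $N$ be a closed Riemannian manifold with $\pi_2(N)\neq0$, and let $\omega$, $H$ be as above. Then, for almost every $\lambda>0$, $N$ contains a non-constant branched immersed $2$-sphere with mean curvature vector $\lambda H$ whose Morse index is $0$ if $\lambda<\lambda_*$ and at most $1$ if $\lambda>\lambda_*$.
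\end{theorem}

The bound $1$ cannot be lowered.

\begin{theorem}\label{thm:example}
On the product $\Sp^2\times\Sp^2$ of unit spheres there is a smooth $2$-form $\omega$ such that, for every sufficiently large $\lambda$, each non-constant branched immersed $2$-sphere with mean curvature vector $\lambda H$ has Morse index at least $1$.
\end{theorem}

\begin{rmk}
In \cite[Section 3.1]{GZ24} the lower bound for the min-max value comes from the constant maps on the boundary of the parameter cube $[0,1]^{k-2}$. That boundary is empty when $k=2$. We do not discuss the other results of \cite{GZ24}, such as the energy identities and the refinements under curvature assumptions.
\end{rmk}

\subsection{Backgrounds}

For $H=0$ the existence theorem is due to Sacks--Uhlenbeck \cite{SU}, and the index bound to Micallef--Moore \cite{MM}. For $H\neq0$ a bound on $E^{\lambda\omega}$ does not control the Dirichlet energy. Struwe \cite{St88} overcame this, for free boundary disks and almost every value of the mean curvature, with his monotonicity trick. Mountain pass constructions of $H$-spheres in $\R^3$ are found in Caldiroli--Musina \cite{CM}, and a min-max theory for hypersurfaces of uncontrolled topology in Zhou--Zhu \cite{ZZ}.

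The work closest in method to ours is that of Cheng--Zhou \cite{CZ} on constant mean curvature spheres in Riemannian $3$-spheres. They use Lamm's fourth order perturbation \cite{La06}, and they combine the monotonicity trick with Fatou's lemma. We take both ideas from them. Their proof further uses smoothness of the perturbed critical points, a technical deformation lemma, a uniform small energy regularity theorem, and an argument excluding bubbles of the perturbed equation.

Gao--Zhu \cite{GZ24} use the $\alpha$-energy. Their bubbles could a priori have the wrong mean curvature. They rule this out by a generalized energy identity, convergence of necks to geodesics, and Gromov's bound for the length of a geodesic by its index. They treat free boundary problems in \cite{GZ26}.

Smallness of the perturbation term, often called an entropy condition, is a known product of Struwe's trick; see Lamm \cite{La10}. Gaia--Li \cite{GL} obtain it together with an area bound by varying two parameters. Index bounds by general position go back at least to Lazer--Solimini \cite{LS}; see also Fang--Ghoussoub \cite{FG} and Marques--Neves \cite{MN}. They have been combined with the monotonicity trick in \cite{Mi,CZ,BCJS,GZ24}. We use these ideas, but none of these results.

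\subsection{Settings}

Throughout, $N$ is smooth, connected and isometrically embedded in $\R^K$, and $\Sp^2$ is the unit sphere. Put
\[
E(u)=\frac12\int_{\Sp^2}|\nabla u|^2,\qquad V(u)=\int_{\Sp^2}u^*\omega,\qquad E^{\lambda\omega}=E+\lambda V.
\]
In oriented conformal coordinates, with $u_\alpha=\partial u/\partial x^\alpha$, the Euler--Lagrange equation of $E^{\lambda\omega}$ is
\begin{equation}\label{eq:EL}
\Delta u+A(u)(\nabla u,\nabla u)=\lambda H(u_1,u_2).
\end{equation}
Here $A$ is the second fundamental form of $N$, signed so that the left side is the tangential part of $\Delta u$. This is the normalization of \cite{GZ26}. The extra factor $2$ in \cite{GZ24} only rescales $\lambda$.

A \emph{$\lambda H$-sphere} is a $C^2$ solution $u:\Sp^2\to N$ of \eqref{eq:EL}. Its \emph{Morse index} is the largest dimension of a space of sections of $u^*TN$ on which the second variation $I_u$ of $E^{\lambda\omega}$ is negative definite. With $\theta=\lambda\,d\omega$,
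\begin{equation}\label{eq:I}
\begin{split}
I_u(X)=\int_{\Sp^2}\Big(&|\nabla X|^2-\sum_\alpha R(X,u_\alpha,u_\alpha,X)+(\nabla_X\theta)(X,u_1,u_2)\\
&+\theta(X,\nabla_1X,u_2)+\theta(X,u_1,\nabla_2X)\Big)\,dx.
\end{split}
\end{equation}
This form is continuous on $W^{1,2}$ sections. We quote two classical facts about \eqref{eq:EL}.
\begin{enumerate}
\item[(F1)] A $C^2$ solution of finite Dirichlet energy on a punctured disk extends to a $C^2$ solution on the disk. See \cite{Gr} and \cite[Section 2.4]{Jo}. It also follows from the regularity of weak solutions \cite{Ri}.
\item[(F2)] A non-constant $\lambda H$-sphere is weakly conformal, since its Hopf differential is holomorphic, and it is a branched immersion \cite{HW}. The trace of its second fundamental form is $\lambda H(e_1,e_2)$, for an oriented orthonormal tangent frame $e_1,e_2$.
\end{enumerate}
So the spheres in our theorems are exactly the non-constant $\lambda H$-spheres.

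\subsection{Basic Ideas and Outline of Proof}

We work with
\[
F_{\lambda,\varepsilon}=\lambda^{-1}E+V+\varepsilon B,\qquad B(u)=\frac12\int_{\Sp^2}|\Delta u|^2,\qquad 0<\varepsilon\leq1.
\]
Three devices make the proof short.
\begin{enumerate}
\item We tie the parameters together by $\varepsilon=e^{-j\lambda}$. The $\lambda$-derivative of the functional is then $-(\lambda^{-2}E+j\varepsilon B)$. One use of the monotonicity trick gives both $E\leq C$ and $\varepsilon B\leq C/j$.
\item We only use deformations that lower the functional by a multiple of the squared distance moved, up to an arbitrarily small error. These can be composed without tracking how they interact. Existence, the energy bounds and the index bound all follow from one inequality, \eqref{eq:key}.
\item Testing the weak equation with $(\varepsilon\Delta-\lambda^{-1})^{-1}\Delta u$ gives the global estimate
\[
\norm{\Delta u}_{L^2}\leq C\norm{\nabla u}_{L^4}^2.
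\]
It forces a definite amount of energy into a disk of radius comparable to $1/\norm{\Delta u}_{L^2}$. At that scale the maps are bounded in $W^{2,2}$, so Rellich's theorem yields a non-constant limit.
\end{enumerate}

\subsection{Organization}

Section \ref{sec:2} contains the elementary properties of $F_{\lambda,\varepsilon}$. Section \ref{sec:3} carries out (1) and (2), and Section \ref{sec:4} carries out (3). The three theorems are proved in Section \ref{sec:5}. Its last two subsections concern only $k=2$.

\section{Variational Properties of the Perturbed Functional}\label{sec:2}

\subsection{Some Preliminaries}

We write $\norm{\cdot}_p$ for the $L^p$ norm and $\norm{\cdot}$ for the $W^{2,2}$ norm. The space $W^{2,2}(\Sp^2)$ is an algebra and embeds compactly in $W^{1,4}\subset C^0$. For $\phi\in W^{2,2}$ with mean $\bar\phi$ we have the standard elliptic and interpolation inequalities
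\begin{gather}
\norm{\phi-\bar\phi}\leq C\norm{\Delta\phi}_2,\label{eq:ell}\\
\norm{\nabla\phi}_4^2\leq C\norm{\phi}_\infty\norm{\Delta\phi}_2,\qquad
\norm{\phi}_\infty^2\leq C\norm{\phi}_2\big(\norm{\phi}_2+\norm{\Delta\phi}_2\big).\label{eq:GN}
\end{gather}

Let $\Pi$ be the nearest point projection onto $N$, and $P(y)$ the orthogonal projection onto $T_yN$. The set $\M=W^{2,2}(\Sp^2,N)$ is a smooth closed Hilbert submanifold of $W^{2,2}(\Sp^2,\R^K)$. Its tangent space $\mathcal T_u$ consists of the $W^{2,2}$ sections of $u^*TN$, and $X\mapsto\Pi(u+X)$ is a bi-Lipschitz chart near $0\in\mathcal T_u$.

Extend $\omega$ to a compactly supported $C^2$ form on $\R^K$. The map $u\mapsto\omega\circ u$ is $C^2$ on $C^0$, so $V$ and $F_{\lambda,\varepsilon}$ are $C^2$ on $\M$. The index of a critical point $u$ of $F_{\lambda,\varepsilon}$ is that of its Hessian on $\mathcal T_u$.

\begin{lemma}\label{lem:small}
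For each $b>0$ there is $\beta>0$ with the following properties.
\begin{enumerate}
\item $F_{\lambda,\varepsilon}\geq\varepsilon B$ on $\{B\leq\beta\}$ whenever $\lambda\leq b$.
\item The set $\{B\leq\beta\}$ can be deformed in $\M$ into the constant maps, keeping these fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B(u)\leq\beta$, then $\norm{u-\bar u}_\infty\leq C\sqrt\beta$ by \eqref{eq:ell}. The constant coefficient form $\omega(\bar u)$ is exact on $\R^K$, so
\[
|V(u)|=\Big|\int_{\Sp^2}u^*\big(\omega-\omega(\bar u)\big)\Big|\leq C\sqrt\beta\,E(u).
\]
This gives (1) for small $\beta$. For (2) use $\Pi((1-s)u+s\bar u)$, $0\leq s\leq1$.
\end{proof}

\subsection{First Variation and Palais--Smale Condition}

\begin{lemma}\label{lem:first}
For $u\in\M$ and $\phi\in W^{2,2}(\Sp^2,\R^K)$,
\begin{equation}\label{eq:first}
dF_{\lambda,\varepsilon}(u)\big(P(u)\phi\big)
=\int\Delta u\cdot(\varepsilon\Delta\phi-\lambda^{-1}\phi)
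+\varepsilon\int A(u)(\nabla u,\nabla u)\cdot\Delta\phi+\mathcal R,
\end{equation}
where, with $C=C(N,\omega,\lambda)$,
\[
|\mathcal R|\leq C\Big(\norm{\nabla u}_4^2\norm{\phi}_2
+\varepsilon\norm{\Delta u}_2\norm{\nabla u}_4\norm{\nabla\phi}_4
+\varepsilon\norm{\Delta u}_2^2\norm{\phi}_\infty\Big).
\]
\end{lemma}

\begin{proof}
Write $P=P(u)$. The left side of \eqref{eq:first} equals
\[
\int\Delta u\cdot\big(\varepsilon\Delta(P\phi)-\lambda^{-1}P\phi\big)+\int H(u_1,u_2)\cdot\phi\,dx.
\]
Insert $\Delta(P\phi)=P\Delta\phi+2\nabla P\cdot\nabla\phi+(\Delta P)\phi$ and $P\Delta u=\Delta u+A(u)(\nabla u,\nabla u)$. The terms not displayed in \eqref{eq:first} are bounded by H\"older's inequality, because $|\nabla P|\leq C|\nabla u|$ and
\[
\norm{\Delta P}_2\leq C\big(\norm{\Delta u}_2+\norm{\nabla u}_4^2\big)\leq C\norm{\Delta u}_2.
\]
The last step uses \eqref{eq:GN} and the boundedness of $N$.
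\end{proof}

\begin{lemma}\label{lem:PS}
The functional $F=F_{\lambda,\varepsilon}$ is bounded below on $\M$. Every sequence with $F(u_i)$ bounded and $\norm{dF(u_i)}\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Since $|V|\leq CE$ and $2E(u)=-\int u\cdot\Delta u$, we have $F(u)\geq\frac\varepsilon2\norm{\Delta u}_2^2-C\norm{\Delta u}_2$. So $F$ is bounded below and $(u_i)$ is bounded in $W^{2,2}$. Along a subsequence, $\phi_i=u_i-u\to0$ weakly in $W^{2,2}$ and strongly in $W^{1,4}$, for some $u\in\M$.

Apply \eqref{eq:first} to $u_i$ and $\phi_i$. The left side tends to $0$ because $P(u_i)\phi_i$ is bounded in $W^{2,2}$. So do $\mathcal R$ and $\int\Delta u_i\cdot\phi_i$. So does the second integral, because $A(u_i)(\nabla u_i,\nabla u_i)$ converges in $L^2$. Hence $\int\Delta u_i\cdot\Delta\phi_i\to0$, and therefore $\norm{\Delta\phi_i}_2\to0$.
\end{proof}

\section{Non-constant Critical Points of the Perturbed Functional}\label{sec:3}

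The result of this section is Corollary \ref{cor:sequence}.

\subsection{Construction of Min-Max Values}

Let $I^m=[0,1]^m$. A \emph{class of $m$-sweepouts} is a homotopy class $\mathscr S$, relative to $\partial I^m$, of continuous maps $I^m\to\M$. For $m=0$ it is a component of $\M$. The \emph{width} of a continuous function $F$ on $\M$ is
\[
\W(F)=\inf_{\sigma\in\mathscr S}\ \max_{t\in I^m}F(\sigma(t)).
\]

\begin{defi}
The class $\mathscr S$ is \emph{admissible} on $[a,b]\subset(0,\infty)$ if, for some $\varepsilon_0>0$, one of the following holds for all $\lambda\in[a,b]$ and $0<\varepsilon\leq\varepsilon_0$.
\begin{enumerate}
\item[(S1)] $m\geq1$, $F_{\lambda,\varepsilon}\leq0$ at the boundary values of $\mathscr S$, and $\W(F_{\lambda,\varepsilon})>0$.
\item[(S2)] $m=0$, $\mathscr S$ contains no constant map, and $\W(F_{\lambda,\varepsilon})$ has a lower bound independent of $\lambda$ and $\varepsilon$.
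\end{enumerate}
\end{defi}

Case (S2) is used only for Theorem \ref{thm:two}.

\begin{lemma}\label{lem:class}
If $\pi_k(N)\neq0$ and $k\geq3$, then some class of $(k-2)$-sweepouts is admissible on every $[a,b]$.
\end{lemma}

\begin{proof}
Let $m=k-2$. Represent a non-zero element of $\pi_k(N,p)$ by a smooth map $f:I^m\times\Sp^2\to N$ equal to $p$ on $(\partial I^m\times\Sp^2)\cup(I^m\times\{x_0\})$. Let $\mathscr S$ be the class of $t\mapsto f(t,\cdot)$.

Evaluation at $x_0$ is a fibration $C^0(\Sp^2,N)\to N$, and the constant maps form a section of it. Hence $\pi_k(N)$, which is $\pi_m$ of the fibre, injects into $\pi_m(C^0(\Sp^2,N),p)$, and its image meets that of the section trivially. So no $\sigma\in\mathscr S$ can be deformed into the constants relative to $\partial I^m$. By Lemma \ref{lem:small}(2), $B\circ\sigma$ exceeds $\beta$ somewhere. As it vanishes on $\partial I^m$, it takes the value $\beta$. Lemma \ref{lem:small}(1) now gives $\W(F_{\lambda,\varepsilon})\geq\varepsilon\beta$, and (S1) holds.
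\end{proof}

\subsection{Morse Index Upper Bound}

In this subsection $F=F_{\lambda,\varepsilon}$ is fixed.

\begin{lemma}\label{lem:push}
Let $u$ be a critical point of $F$ of index greater than $m$, and let $U$ be a neighborhood of $u$. There are constants $\kappa,C>0$ and a continuous function $\chi:\M\to[0,1]$, positive at $u$ and zero outside $U$, with the following property. For every $\eta>0$, every continuous $\sigma:I^m\to\M$ is homotopic, relative to $\{\chi\circ\sigma=0\}$, to a map $\sigma'$ with
\[
\norm{\sigma'-\sigma}\leq C\chi(\sigma),\qquad F(\sigma')\leq F(\sigma)+\eta-\kappa\chi(\sigma)^2
\]
at each point of $I^m$.
\end{lemma}

\begin{proof}
Work in the chart centered at $u$. Since $F$ is $C^2$, there are a subspace $L\subset\mathcal T_u$ of dimension $m+1$ and numbers $\kappa>0$, $r\in(0,1)$ such that the ball $\norm w\leq2r$ lies in $U$ and
\[
D^2F(w)(e,e)\leq-2\kappa\qquad\text{for }\norm w\leq2r\text{ and all unit vectors }e\in L.
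\]
Put $\chi(w)=\max(r-\norm w,0)$, extended by zero to $\M$.

Let $T\subset I^m$ be the compact set where $\sigma$ lies in the ball $\norm w\leq r$. For $t\in T$ let $g(t)\in L$ represent $DF(\sigma(t))|_L$. Approximate $g$ uniformly by a polynomial map $\R^m\to L$. Its image has measure zero, since $\dim L>m$. After a small translation we obtain a continuous, nowhere zero $\tilde g:T\to L$ with $\norm{\tilde g-g}\leq\eta$. The unit field $e=-\tilde g/\norm{\tilde g}$ then satisfies $DF(\sigma)e\leq\eta$.

Set $\sigma'=\sigma+\chi(\sigma)e$ on $T$ and $\sigma'=\sigma$ elsewhere, and use the linear homotopy. Taylor's formula gives $F(\sigma')\leq F(\sigma)+\eta\chi(\sigma)-\kappa\chi(\sigma)^2$.
\end{proof}

\begin{prop}\label{prop:minmax}
Let $\mathscr S$ be a class of $m$-sweepouts such that $c=\W(F)$ exceeds $F$ at all boundary values. Let $G:\M\to[0,\infty)$ be continuous, and suppose that
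\[
\W(F+\delta G)<c+\Lambda\delta\qquad\text{for all small }\delta>0.
\]
Then $F$ has a critical point $u$, in the component of $\M$ containing the sweepouts, with $F(u)=c$, $G(u)\leq\Lambda+1$ and index at most $m$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of critical points in that component with $F=c$ and $G\leq\Lambda+1$. It is compact by Lemma \ref{lem:PS}, and possibly empty. Suppose that all its points have index greater than $m$. Fix $c'<c$ above the values of $F$ on the boundary. By compactness, Lemma \ref{lem:push} with $U=\{F>c'\}$ gives functions $\chi_1,\dots,\chi_p$, with common constants $\kappa$ and $C$, such that $\sum_l\chi_l>0$ on $\mathcal K$.

Let $\Psi_s$ be the flow of $-\grad F$. The length of a trajectory over $[0,s]$ is at most the square root of $s$ times the drop in $F$. Since $F$ is bounded below and $\M$ is closed, the flow exists for all $s\geq0$.

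\step{1}{Deformation of a sweepout.}
Given a small $\delta$, choose $\sigma_0\in\mathscr S$ on which $F+\delta G\leq c+\Lambda\delta$. Apply Lemma \ref{lem:push} for $\chi_1,\dots,\chi_p$ in turn, with $\eta=\delta/(p+1)$, to get $\sigma_1,\dots,\sigma_p\in\mathscr S$. Then flow each point $w$ of $\sigma_p$ for time $\zeta(F(w))$, where $\zeta:\R\to[0,1]$ is continuous, zero on $(-\infty,c']$ and one on $[c,\infty)$.

The resulting map lies in $\mathscr S$, so $F\geq c$ at one of its parameters $t$. Put $w_l=\sigma_l(t)$. Then $F(w_p)\geq c$, so $w_p$ has flowed for time $1$, and
\[
c\leq F(\Psi_1w_p)\leq F(w_0)+\delta-\kappa\sum_{l=1}^p\chi_l(w_{l-1})^2-\int_0^1\norm{\grad F(\Psi_sw_p)}^2\,ds.
\]
As $F(w_0)\leq c+\Lambda\delta-\delta G(w_0)$, we conclude that
\begin{equation}\label{eq:key}
\delta G(w_0)+\kappa\sum_{l=1}^p\chi_l(w_{l-1})^2+\int_0^1\norm{\grad F(\Psi_sw_p)}^2\,ds\leq(\Lambda+1)\delta.
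\end{equation}

\step{2}{The limit $\delta\to0$.}
On the trajectory $\Psi_sw_p$, $0\leq s\leq1$, we have $c\leq F\leq c+(\Lambda+1)\delta$. By \eqref{eq:key} it contains a point where $\norm{\grad F}=O(\sqrt\delta)$. By Lemma \ref{lem:PS}, along a sequence $\delta\to0$ these points converge to a critical point $u$ with $F(u)=c$.

Again by \eqref{eq:key}, the length of the trajectory and all the distances $\norm{w_l-w_{l-1}}$ are $O(\sqrt\delta)$. Hence every $w_l$ converges to $u$. Now \eqref{eq:key} gives $G(u)\leq\Lambda+1$ and $\chi_l(u)=0$ for all $l$. So $u\in\mathcal K$ and $\sum_l\chi_l(u)=0$, a contradiction.
\end{proof}

\subsection{Energy Estimates for Min-Max Critical Points}

\begin{coro}\label{cor:sequence}
Suppose that some class of $m$-sweepouts is admissible on $[a,b]$. For almost every $\lambda\in[a,b]$ there are $\varepsilon_j\in(0,1]$ and non-constant critical points $u_j$ of $F_{\lambda,\varepsilon_j}$, of index at most $m$, with
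\begin{equation}\label{eq:bounds}
\sup_jE(u_j)<\infty,\qquad\varepsilon_jB(u_j)\to0.
\end{equation}
\end{coro}

\begin{proof}
Put $c_j(\lambda)=\W(F_{\lambda,e^{-j\lambda}})$ for $j$ so large that $e^{-ja}\leq\varepsilon_0$. These functions are non-increasing on $[a,b]$. They are bounded above by $\W(F_{a,1})$, and uniformly bounded below by admissibility. Thus $\int_a^b|c_j'|\leq C$. By Fatou's lemma, for almost every $\lambda\in(a,b)$ all $c_j'(\lambda)$ exist and $\liminf_j|c_j'(\lambda)|<\infty$. Fix such a $\lambda$, and pass to a subsequence with $|c_j'(\lambda)|<\Lambda$ for some $\Lambda$.

Let $\varepsilon_j=e^{-j\lambda}$ and $G_j=\lambda^{-2}E+j\varepsilon_jB$. Since $1/\lambda$ and $e^{-j\lambda}$ are convex in $\lambda$,
\[
\W(F_{\lambda,\varepsilon_j}+\delta G_j)\leq c_j(\lambda-\delta)<c_j(\lambda)+\Lambda\delta
\]
for each $j$ and all small $\delta>0$. Proposition \ref{prop:minmax} gives a critical point $u_j$ of index at most $m$ with $G_j(u_j)\leq\Lambda+1$, which implies \eqref{eq:bounds}. It is non-constant, in case (S1) because $F_{\lambda,\varepsilon_j}(u_j)>0$, and in case (S2) because $u_j\in\mathscr S$.
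\end{proof}

\section{Compactness for Critical Points of the Perturbed Functional}\label{sec:4}

In this section $\lambda$ is fixed, and constants depend only on $N$, $\omega$ and $\lambda$.

\subsection{A Global Estimate}

\begin{lemma}\label{lem:global}
There are $\eta_0,c_0,c_1>0$ with the following property. Let $u$ be a non-constant critical point of $F_{\lambda,\varepsilon}$ with $\varepsilon B(u)\leq\eta_0$. Then $r=c_0/\norm{\Delta u}_2$ is at most $1$, and some geodesic disk $D\subset\Sp^2$ of radius $r$ satisfies
\[
\int_D|\nabla u|^2\geq\frac{c_1}{1+E(u)}.
\]
\end{lemma}

\begin{proof}
Put $M=\norm{\Delta u}_2>0$, and let $\phi\in W^{2,2}(\Sp^2,\R^K)$ solve
\[
\varepsilon\Delta\phi-\lambda^{-1}\phi=\Delta u.
\]
Squaring and integrating gives
$\varepsilon^2\norm{\Delta\phi}_2^2+2\varepsilon\lambda^{-1}\norm{\nabla\phi}_2^2+\lambda^{-2}\norm\phi_2^2=M^2$.
With \eqref{eq:GN} this yields
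\[
\norm\phi_2\leq\lambda M,\quad
\norm{\Delta\phi}_2\leq\varepsilon^{-1}M,\quad
\norm\phi_\infty\leq C\varepsilon^{-1/2}M,\quad
\norm{\nabla\phi}_4\leq C\varepsilon^{-3/4}M.
\]
For this $\phi$ the left side of \eqref{eq:first} vanishes and the first integral is $M^2$. Hence
\[
M^2\leq C\Big(M\norm{\nabla u}_4^2+\varepsilon^{1/4}M^2\norm{\nabla u}_4+\varepsilon^{1/2}M^3\Big).
\]
The middle term is the geometric mean of the other two, so it can be dropped after enlarging $C$. The last term is at most $\sqrt{2\eta_0}\,M^2$, so it is absorbed when $\eta_0$ is small. Therefore
\begin{equation}\label{eq:reverse}
M\leq C\norm{\nabla u}_4^2.
\end{equation}
By \eqref{eq:ell} we also have $\norm{\nabla u}_4\leq CM$. Thus $M\geq c_0$ for some $c_0>0$, that is, $r\leq1$.

Cover $\Sp^2$ by geodesic disks $D$ of radius $r$, with overlap bounded independently of $r$. On each of them Ladyzhenskaya's inequality reads
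\[
\int_D|\nabla u|^4\leq C\int_D|\nabla u|^2\int_D\big(|\nabla^2u|^2+r^{-2}|\nabla u|^2\big).
\]
We sum over the disks, as in Struwe \cite[Section 3]{St85}. By \eqref{eq:reverse} and \eqref{eq:ell},
\[
M^2\leq C\int_{\Sp^2}|\nabla u|^4\leq CM^2\big(1+E(u)\big)\max_D\int_D|\nabla u|^2.\qedhere
\]
\end{proof}

\subsection{Passage to the Limit}

\begin{prop}\label{prop:limit}
Let $u_j$ be non-constant critical points of $F_{\lambda,\varepsilon_j}$, of index at most $m$, which satisfy \eqref{eq:bounds}. Then there is a non-constant $\lambda H$-sphere of Morse index at most $m$.
\end{prop}

\begin{proof}
For large $j$, let $r_j\leq1$ and $D_j$ be given by Lemma \ref{lem:global}. After rotations, all $D_j$ are centered at the origin of one oriented stereographic coordinate.

\step{1}{Rescaling.}
Put $v_j(y)=u_j(r_jy)$ for $y\in\R^2$. The functionals $E$ and $V$ are conformally invariant, while in the coordinate $y$
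\begin{equation}\label{eq:scaled}
\varepsilon_jB(u_j)=\frac{\varepsilon_j}{8r_j^2}\int_{\R^2}(1+r_j^2|y|^2)^2|\Delta v_j|^2\,dy.
\end{equation}
Since $B(u_j)=c_0^2/(2r_j^2)$, the integral equals $4c_0^2$, and $\varepsilon_j/r_j^2\to0$ by \eqref{eq:bounds}. So $v_j$ is bounded in $W^{2,2}_{\mathrm{loc}}(\R^2)$. A subsequence converges in $W^{1,4}_{\mathrm{loc}}$, hence locally uniformly, to a map $v\in W^{2,2}_{\mathrm{loc}}(\R^2,N)$ of finite energy. The disk $|y|\leq1$ has geodesic radius $2\arctan r_j\geq r_j$, so it contains $D_j$. Hence $v$ is not constant.

\step{2}{The equation.}
Let $\phi\in C^2_c(\R^2,\R^K)$ be supported in a disk $D$. For small $s$, regard $\Pi(v_j+s\phi)$ as a smooth curve in $\M$ through $u_j$, and let $f_j(s)$ be the value of $F_{\lambda,\varepsilon_j}$ on it. Let $f(s)$ be the value of $\lambda^{-1}E+V$ on $\Pi(v+s\phi)$. We claim that
\begin{equation}\label{eq:conv}
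f_j'(0)\to f'(0),\qquad f_j''(0)\to f''(0).
\end{equation}
Indeed, the contributions of $E$ and $V$ are integrals over $D$ of polynomials of degree at most two in $\nabla v_j$, with coefficients continuous in $(y,v_j)$. They converge by Step 1. The maps $v_j$, $P(v_j)\phi$ and $D^2\Pi(v_j)(\phi,\phi)$ are bounded in $W^{2,2}(D)$. Writing $\varepsilon_jB$ as in \eqref{eq:scaled}, we see that its contributions are $O(\varepsilon_j/r_j^2)$. This proves \eqref{eq:conv}.

As $f_j'(0)=0$, the map $v$ solves \eqref{eq:EL} weakly on $\R^2$. Since $\nabla v\in L^q_{\mathrm{loc}}$ for all $q<\infty$, the linear $L^q$ and Schauder estimates give $v\in C^2$. By (F1), $v$ extends to a $\lambda H$-sphere.

\step{3}{The index.}
Suppose that $I_v$ is negative definite on a space $\mathscr V$ of sections of dimension $m+1$. By a logarithmic cut-off, as in \cite{MM}, the $C^2$ sections vanishing near $\infty$ are dense in $W^{1,2}$. So we may assume that $\mathscr V\subset C^2_c(\R^2,\R^K)$.

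For $\phi\in\mathscr V$, the number $f_j''(0)$ is the Hessian of $F_{\lambda,\varepsilon_j}$ at $u_j$ evaluated on $P(v_j)\phi$, and $f''(0)=\lambda^{-1}I_v(\phi)$. As $\mathscr V$ is finite dimensional, \eqref{eq:conv} shows that the quadratic form $\phi\mapsto f_j''(0)$ is negative definite on $\mathscr V$ for large $j$. Then $\phi\mapsto P(v_j)\phi$ is injective on $\mathscr V$, and $u_j$ has index at least $m+1$. This is a contradiction.
\end{proof}

\section{Existence of \texorpdfstring{$H$}{H}-Spheres of Bounded Morse Index}\label{sec:5}

\subsection{The Case \texorpdfstring{$k\geq3$}{k>=3}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Lemma \ref{lem:class} gives a class of $(k-2)$-sweepouts that is admissible on every $[a,b]$. By Corollary \ref{cor:sequence} and Proposition \ref{prop:limit}, for almost every $\lambda\in[a,b]$ there is a non-constant $\lambda H$-sphere of index at most $k-2$. Countably many such intervals cover $(0,\infty)$, and (F2) completes the proof.
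\end{proof}

\subsection{The Case \texorpdfstring{$k=2$}{k=2}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two}}]
As above, it suffices to find an admissible class on $[a,b]$, with $m=1$ if $a>\lambda_*$ and with $m=0$ if $b<\lambda_*$. Note that $\lambda^{-1}E^{\lambda\omega}$ is non-increasing in $\lambda$.

Let $a>\lambda_*$. There is a smooth null-homotopic map $w$ with $E^{a\omega}(w)<0$. Then $F_{\lambda,\varepsilon}(w)<0$ for all $\lambda\geq a$ and all small $\varepsilon$, so $B(w)>\beta$ by Lemma \ref{lem:small}. Every path from a constant map to $w$ therefore meets $\{B=\beta\}$, where $F_{\lambda,\varepsilon}\geq\varepsilon\beta$ for $\lambda\leq b$. Any class of such paths satisfies (S1).

Let $b<\lambda_*$, and let $\mathscr S$ be the component of a homotopically non-trivial map. Since $F_{\lambda,\varepsilon}\geq b^{-1}E^{b\omega}$ for $\lambda\leq b$, condition (S2) holds once $E^{b\omega}$ is bounded below on this homotopy class. By approximation in $C^0\cap W^{1,2}$, it is enough to consider smooth maps that are constant near the north pole. Fix one such map $u_0$ in the class, and let $u$ be another. View both conformally as maps of the cylinder $\R\times\Sp^1\ni(s,\vartheta)$ that are constant for $s\geq0$. Let $\gamma:[0,1]\to N$ be the track of the north pole under a smooth homotopy from $u$ to $u_0$, parametrized to be constant near its ends. For $\ell>0$ define
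\[
w(s,\vartheta)=
\begin{cases}
u(s,\vartheta),&s\leq0,\\
\gamma(s/\ell),&0\leq s\leq\ell,\\
u_0(\ell-s,\vartheta),&s\geq\ell.
\end{cases}
\]
This sphere represents $[u]-\gamma\cdot[u_0]=0$ in $\pi_2(N)$. Its middle part contributes $O(1/\ell)$ to $E$ and nothing to $V$. Since $E^{b\omega}(w)\geq0$, letting $\ell\to\infty$ gives $E^{b\omega}(u)\geq bV(u_0)-E(u_0)$.
\end{proof}

\subsection{Non-existence of Stable \texorpdfstring{$H$}{H}-Spheres}

We adapt the holomorphic sections of Micallef--Moore \cite{MM}, twisting the Cauchy--Riemann operator by $H$. Norms of forms are those for which the wedge products of an orthonormal coframe are orthonormal.

\begin{prop}\label{prop:unstable}
Let $N$ be a closed $4$-manifold with non-negative curvature operator, let $\omega$ be smooth, and put $\theta=\lambda\,d\omega$. If $4|d^*\theta|<|\theta|^2$ outside a finite set, then every non-constant $\lambda H$-sphere $u$ has Morse index at least $1$.
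\end{prop}

\begin{proof}
Replacing $\omega$ by $\lambda\omega$, we take $\lambda=1$. The map $u$ is smooth. Extend $\inner{\cdot,\cdot}$ and all tensors complex multilinearly to $\mathbf E=u^*TN\otimes\mathbb C$, and write $|X|^2=\inner{X,\bar X}$. In a conformal coordinate $z=x^1+ix^2$ put
\[
Z=u_1-iu_2,\qquad\partial=\nabla_1-i\nabla_2,\qquad\bar\partial=\nabla_1+i\nabla_2.
\]
Equation \eqref{eq:EL} becomes $\bar\partial Z=\partial\bar Z=\frac i2H(\bar Z,Z)$.

\step{1}{An isotropic section.}
Every Cauchy--Riemann operator over a Riemann surface defines a holomorphic structure \cite{KM}. Give $\mathbf E$ the one whose holomorphic sections are the solutions of
\begin{equation}\label{eq:hol}
\bar\partial X=\tfrac i2H(\bar Z,X).
\end{equation}
Since $H(\bar Z,\cdot)$ is skew, the pairing $\inner{\cdot,\cdot}$ is holomorphic. So $\mathbf E\cong\mathbf E^*$ and $\deg\mathbf E=0$. The form $Z\,dz$ is holomorphic, so $Z$ spans a holomorphic line subbundle $L$ of degree $d\geq2$. By Riemann--Roch and Serre duality,
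\[
h^0(\mathbf E)=4+h^0(\mathbf E\otimes\mathcal O(-2))\geq4+(d-1)=h^0(L)+2.
\]
Take a two-dimensional space of holomorphic sections meeting $H^0(L)$ trivially. For $X$ in it, $\inner{X,X}$ is constant on $\Sp^2$, and a quadratic form on $\mathbb C^2$ has a non-trivial zero. So we find a holomorphic $X$ with $\inner{X,X}=0$, and with $X\wedge Z\neq0$ outside a finite set. Also $\inner{X,Z}=\inner{Z,Z}=0$, because these are the coefficients of holomorphic differentials on $\Sp^2$.

\step{2}{The second variation.}
Let $Q=I_u(\re X)+I_u(\im X)$. Integration by parts and the first Bianchi identity give, as in \cite{MM},
\[
\int|\nabla X|^2-\sum_\alpha R(X,u_\alpha,u_\alpha,\bar X)=\int|\bar\partial X|^2-R(X,Z,\bar Z,\bar X).
\]
By assumption $R(X,Z,\bar Z,\bar X)\geq0$. Writing the other terms of \eqref{eq:I} in complex notation, we get
\[
Q\leq\re\int|\bar\partial X|^2+\frac i2\Big[(\nabla_X\theta)(Z,\bar X,\bar Z)+\theta(\bar X,\bar\partial X,Z)-\theta(\bar X,\partial X,\bar Z)\Big].
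\]
A second integration by parts gives
\[
-\int\theta(\bar X,\partial X,\bar Z)=\int\theta(\partial\bar X,X,\bar Z)+\theta(\bar X,X,\partial\bar Z)-(\nabla_Z\theta)(X,\bar X,\bar Z).
\]
By \eqref{eq:hol} and the equation for $u$,
\begin{gather*}
|\bar\partial X|^2=\tfrac14|H(X,\bar Z)|^2,\qquad
\theta(\bar X,\bar\partial X,Z)=\theta(\partial\bar X,X,\bar Z)=\tfrac i2|H(X,\bar Z)|^2,\\
\theta(\bar X,X,\partial\bar Z)=\tfrac i2\inner{H(X,\bar X),H(Z,\bar Z)}=\tfrac i2\big(|H(X,Z)|^2-|H(X,\bar Z)|^2\big).
\end{gather*}
The last equality is the Jacobi identity for $H$. It holds because, in dimension four, $H$ is at each point a multiple of the cross product of the projections to a hyperplane. Altogether,
\[
Q\leq\int-\frac14|H(X,Z)|^2+\re\frac i2\Big[(\nabla_X\theta)(Z,\bar X,\bar Z)-(\nabla_Z\theta)(X,\bar X,\bar Z)\Big].
\]

The integrand is a Hermitian form in $X\wedge Z$, and $X,Z$ span a totally isotropic plane. It therefore suffices to evaluate it for $Z=e_1-ie_2$ and $X=e_3-ie_4$, with $e_1,\dots,e_4$ orthonormal. Then $|X\wedge Z|^2=4$ and $|H(X,Z)|^2=2|\theta|^2$. The second term is
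\[
\re\Big[(\nabla_X\theta)(\bar X,e_1,e_2)+(\nabla_Z\theta)(\bar Z,e_3,e_4)\Big]=-d^*\theta(e_1,e_2)-d^*\theta(e_3,e_4).
\]
Since $u$ is not constant, we conclude that
\[
Q\leq\frac18\int|X\wedge Z|^2\,\big(4|d^*\theta|-|\theta|^2\big)(u)\,dx<0.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:example}}]
The manifold $N=\Sp^2\times\Sp^2$ has non-negative curvature operator. Let $p,q\in\R^3$ be the position vectors of its factors. Put $s=1-p_3^2$, $t=1-q_3^2$ and
\[
\xi=p_3\,dq_3-q_3\,dp_3+s\,(p_1\,dp_2-p_2\,dp_1).
\]
The first two terms together have divergence $p_3\Delta q_3-q_3\Delta p_3=0$. The third is dual to a Killing field times a function invariant under it. So $*\xi$ is closed, and since $H^3(N;\R)=0$ there is a smooth $\omega$ with $d\omega=*\xi$.

The three terms of $\xi$ are orthogonal, and $|dp_3|^2=|p_1dp_2-p_2dp_1|^2=s$, $|dq_3|^2=t$. Hence
\[
|\xi|^2=(1-s)t+(1-t)s+s^3,\qquad|d\xi|\leq2\sqrt{st}+4s\leq5(s+t).
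\]
On $[0,1]^2$ the first expression vanishes only at $s=t=0$, and its ratio to $s+t$ tends to $1$ there. So $\xi$ has exactly four zeros, and $|d\xi|\leq C_0|\xi|^2$ on $N$ for some $C_0$. For $\lambda>4C_0$ the form $\theta=\lambda\,d\omega$ satisfies
\[
4|d^*\theta|=4\lambda|d\xi|<\lambda^2|\xi|^2=|\theta|^2
\]
away from these zeros, and Proposition \ref{prop:unstable} applies.
\end{proof}

\end{document}
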